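# Where the snake breaks: a rigorous unfolding of the non-transverse Belyakov–Devaney bifurcation

Claude

*Autonomous unpublished manuscript*

**Abstract.** A study is made of the codimension-two point at which localized patterns give way to isolated spikes in reaction-diffusion systems on the line. There, a symmetric homoclinic orbit folds just as the far-field eigenvalues $\pm\rho\pm i\omega$ become real. Verschueren and Champneys gave a formal analysis of two-pulse orbits near this point. Here the nonlinear problem is reduced to an exact recurrence, which is solved with estimates uniform in the number of pulses. The two-pulse folds are shown to lie at $\kappa(-e^{-\pi\rho/\omega})^n$ to leading order, which corrects the earlier law in both exponent and sign. For one parity of $n$, the folds of patterns with any number of peaks follow the kneading order of a unimodal map. They converge to the fold of a front, whose periodic orbit becomes homoclinic at the codimension-two point. For the other parity, patterns disappear at twice the two-pulse fold value. When there is a first integral, all multi-pulse orbits are counted outside exponentially thin parameter windows.

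**Key words:** reaction-diffusion, localized patterns, homoclinic snaking, Belyakov–Devaney, Shilnikov analysis

**AMS subject classifications.** 34C37, 37G20, 35B36, 35K57

## 1 Introduction

A steady state of a reaction-diffusion system on the line is *localized* if it approaches a homogeneous state in both directions. For reflection-symmetric systems with two components, such states are homoclinic orbits of a reversible ordinary differential equation in $\mathbb R^4$, with space in the role of time.

### 1.1 Spikes and localized patterns

Real eigenvalues at the homogeneous state favour isolated spikes. Complex eigenvalues allow bound states of many pulses [8, 10, 12]. Localized patterns typically lie on snaking curves inside a pinning region, whose edges are folds of fronts between the homogeneous state and a periodic orbit [4, 20].

The passage from complex to real eigenvalues is the Belyakov–Devaney transition. Computations on models from cell biology, criminology and optics show the snake breaking up when it reaches this transition [1, 17, 19].

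### 1.2 The codimension-two point

The transition and the fold have each been studied rigorously. Multi-pulses born from a transverse Hamiltonian homoclinic orbit at the transition are treated in [5, 6, 9]. Folds of reversible homoclinic orbits are treated in [11, 13], and multi-pulses near snaking curves in [14]. Folds that accumulate on the fold of a front have been computed in [3].

Verschueren and Champneys [19] identified the coincidence of the transition and the fold as the point where the snake breaks. Their analysis is formal, takes the flow near the equilibrium to be linear, and constructs only two-pulse orbits. They leave open the ordering of longer orbits, and ask why the periodic orbit of the snake should become homoclinic. We know of no later rigorous treatment.

### 1.3 Outline

Section 2 reduces the dynamics to an exact recurrence. Section 3 constructs two-pulse orbits, patterns with any number of peaks, and general multi-pulses in conservative systems. Section 4 orders the folds, finds their limit and compares the results with [19]. Section 5 discusses what remains open.

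The tools are classical: Shilnikov's boundary-value problem and its normal form [18], matching equations of the kind used in Lin's method [15], and contraction near an anti-integrable limit [2].

## 2 Reduction near the non-transverse Belyakov–Devaney point

### 2.1 Generic hypotheses

Consider a $C^\infty$ family $\dot y=f(y;\varepsilon,\nu)$ in $\mathbb R^4$.

**H1.** There is a linear involution $R$ with $Rf=-f\circ R$. We write $S=\mathrm{Fix}(R)$.

**H2.** The origin is an equilibrium with eigenvalues $\pm\rho\pm\sqrt\varepsilon$, where $\rho>0$. A rescaling of time makes $\rho$ independent of the parameters.

**H3.** At $\varepsilon=\nu=0$ there is a homoclinic orbit $\gamma$ with $\gamma(0)\in S$, which undergoes a generic fold. To be precise, let $\Pi\supset S$ be a hyperplane transverse to the flow at $\gamma(0)$. It has affine coordinates $(z_1,z_2,z_3)$, centred at $\gamma(0)$, in which $R$ changes the sign of $z_3$. We assume that $W^u(0)$ first meets $\Pi$ in a curve
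$$z_2=K(z_1;\varepsilon,\nu),\qquad z_3=Z(z_1;\varepsilon,\nu),$$
with $K=K'=Z=Z'=0$, $Z''>0$ and $\partial_\nu Z>0$ at $(0;0,0)$.

**H4.** Let $\psi\neq0$ solve the adjoint variational equation along $\gamma$, with $\psi(0)$ annihilating $T_{\gamma(0)}W^u$ and $\mathrm{Fix}(-R)$. This fixes $\psi$ up to scale. Both $e^{\rho t}|\gamma(t)|$ and $e^{\rho t}|\psi(t)|$ are unbounded as $t\to\infty$.

Hypothesis H4 says that both tails have the generic form $te^{-\rho t}$. We assume neither a first integral nor local linearity.

By the Morse lemma we can replace $z_1$ by a coordinate $s$, and redefine $\nu$, so that $Z=\nu+s^2$. Put
$$E=z_2-K,\qquad p=\tfrac12(\nu+s^2-z_3),\qquad q=\tfrac12(\nu+s^2+z_3).$$
Then $R$ fixes $s$ and $E$ and exchanges $p$ and $q$. On $\Pi$,
$$W^u=\{E=p=0\},\qquad W^s=\{E=q=0\},\qquad p+q=\nu+s^2. \tag{1}$$
The two primary pulses are therefore $s=\pm\sqrt{-\nu}$. In the models of [19] these are the large and the small spike.

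All statements concern sufficiently small $|\varepsilon|$ and $|\nu|$. Constants, including those in $O(\cdot)$, depend only on the family $f$. In particular, they never depend on the number of pulses or on their spacing.

### 2.2 Local map near the origin

Choose linear coordinates $(u,v)\in\mathbb R^2\times\mathbb R^2$ along the unstable and stable subspaces, with $R(u,v)=(v,u)$. The linearization is $\dot u=Au$, $\dot v=-Av$, where $A=\rho I+J$ and $J^2=\varepsilon I$. Thus
$$e^{-At}=e^{-\rho t}\Big(\cosh(\sqrt\varepsilon\,t)\,I-\frac{\sinh(\sqrt\varepsilon\,t)}{\sqrt\varepsilon}\,J\Big). \tag{2}$$
With $\vartheta=\rho/100$, the matrices $e^{\pm At}$ and their parameter derivatives are $O(e^{(\pm\rho+\vartheta)t})$ for $t\ge0$.

**Lemma 2.1.** *In a small box about the origin there are coordinates, of any prescribed finite smoothness in $(y,\varepsilon,\nu)$, in which $R(u,v)=(v,u)$ and*
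$$\dot u=Au+F(u,v),\qquad \dot v=-Av-F(v,u),$$
*with $F(u,0)=0$, $F(0,v)=0$ and $\partial_uF(0,v)=0$.*

*Proof.* We make three changes of variables, each commuting with $R$. First, if $W^u_{\rm loc}=\{v=\phi(u)\}$, the coordinates $(u-\phi(v),v-\phi(u))$ flatten both invariant manifolds.

Second, let $\varphi_t$ be the flow of $\dot u=Au+F_0(u)$ on $W^u_{\rm loc}$. By Gronwall's inequality, $\varphi_{-t}(u)$ and its derivatives are $O(e^{-(\rho-\vartheta)t})$. Since $F_0$ is quadratically small,
$$\lim_{t\to\infty}e^{At}\varphi_{-t}(u)=u-\int_0^\infty e^{At}F_0(\varphi_{-t}(u))\,dt$$
converges with its derivatives. This map conjugates $\varphi_t$ to $e^{At}$, and we apply it to both $u$ and $v$.

Third, write $\partial_u\dot u=A+A_1(v)$ on $u=0$, where $A_1(0)=0$. Let $\dot\Psi=(A+A_1(e^{-At}v))\Psi$ with $\Psi(0)=I$. Then $e^{-At}\Psi$ solves a linear equation whose coefficients, with their derivatives, are $O(e^{-(\rho-3\vartheta)t})$. It therefore has a smooth invertible limit $P(v)$, and
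$$P(0)=I,\qquad P(e^{-At}v)\Psi(t)=e^{At}P(v).$$
The coordinates $(P(v)u,P(u)v)$ remove $A_1$ and do not change the flows on the two manifolds. ∎

Thus $F$ factors smoothly into terms of order $|u|^2|v|$.

**Lemma 2.2.** *For large $L$ and small $u_1,v_0$, exactly one orbit stays in the box on $[0,L]$ and has $v(0)=v_0$, $u(L)=u_1$. It satisfies*
$$u(0)=e^{-AL}u_1+O(e^{-3\rho L/2}),\qquad v(L)=e^{-AL}v_0+O(e^{-3\rho L/2}).$$
*The error bounds also hold for derivatives up to third order in $(L,u_1,v_0,\nu)$.*

*Proof.* Put $u=e^{A(t-L)}\tilde u$, $v=e^{-At}\tilde v$ and $t=L\zeta$. Then
$$\partial_\zeta\tilde u=L\,e^{A(L-t)}F\big(e^{A(t-L)}\tilde u,\,e^{-At}\tilde v\big),\qquad \tilde u|_{\zeta=1}=u_1,$$
and there is a mirror-image equation for $\tilde v$. For bounded $\tilde u,\tilde v$, the right side is
$$O\big(Le^{-(\rho-3\vartheta)(L-t)-(\rho-\vartheta)t}\big)=O(e^{-3\rho L/4}).$$
The same bound holds for its derivatives, since these cost only powers of $L$. The integral form of the problem is therefore a contraction on $C[0,1]$. Its solution differs from $(u_1,v_0)$ by $O(e^{-3\rho L/4})$, with three derivatives, which gives the formulae.

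Any orbit that stays in the box obeys $|u|\le Ce^{-(\rho-\vartheta)(L-t)}$ and $|v|\le Ce^{-(\rho-\vartheta)t}$, by Gronwall's inequality. Inserting these bounds gives the same estimate for $\partial_\zeta\tilde u$ and $\partial_\zeta\tilde v$. Such an orbit is thus the one just found. ∎

### 2.3 Global maps

Fix $t_0$ so that $\gamma(t)$ is well inside the box for $|t|\ge t_0$. The time-$t_0$ image of $\Pi$ is transverse to the flow, and hence to $W^s=\{u=0\}$. So $(s,u)$ are coordinates on this image, and
$$v=e^{-At_0}a(s)+O(u),\qquad (E,q)^T=B(s)e^{-At_0}u+O(|u|^2). \tag{3}$$
These formulae define a vector $a(s)$ and an invertible matrix $B(s)$, both smooth in the parameters.

Let $\delta$ be small and $T_0$ large. A *passage* is an orbit segment of duration $T\ge T_0$ with both ends in $\{|s|,|E|,|z_3|\le\delta\}\subset\Pi$, which lies in the box except during its first and last $t_0$ units of time. Hats denote the coordinates of its end point.

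We consider only orbits made of passages, possibly preceded by a half-orbit in $W^u$ and followed by one in $W^s$. These include all nontrivial orbits in a sufficiently small neighbourhood of $\gamma\cup\{0\}$. An *$N$-pulse* is a homoclinic orbit with $N-1$ passages. A *front* is an orbit in $W^u$ that tends to a periodic orbit.

**Lemma 2.3.** *Each $T\ge T_0$ and $|s|,|\hat s|\le\delta$ determine exactly one passage. It satisfies $(E,q)=\Phi(T;s,\hat s)$ and $(\hat E,\hat p)=\Phi(T;\hat s,s)$, where*
$$\Phi(T;s,\hat s)=B(s)e^{-AT}a(\hat s)+O(e^{-3\rho T/2}), \tag{4}$$
*with three derivatives in $(T,s,\hat s,\nu)$.*

*Proof.* Apply Lemma 2.2 with $L=T-2t_0$. By (3) and its mirror image, the boundary data must satisfy
$$v_0=e^{-At_0}a(s)+O(u(0)),\qquad u_1=e^{-At_0}a(\hat s)+O(v(L)).$$
Both $u(0)$ and $v(L)$ are $O(e^{-(\rho-\vartheta)L})$ with their derivatives, so this is a contraction for $(u_1,v_0)$. Substitution into (3) gives (4), because each new error is a product of two such factors. The formula for the end point follows on applying $R$ to the passage. ∎

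### 2.4 Quantization of the time of flight

Let $b(s)$ be the first row of $B(s)$. Symbols written without arguments now refer to $s=\varepsilon=\nu=0$.

For $t\ge t_0$ we have $\gamma(t)=(0,e^{-At}a)$. By Lemma 2.1, the covector $be^{-At}du$ solves the adjoint equation. By (3), its value at $t=0$ restricts to $dE$ on $\Pi$, and it annihilates the flow. It is therefore a multiple of $\psi$.

So H4 says that $Ja\ne0$ and $bJ\neq0$. Since $J$ is then nilpotent of rank one, $\beta:=bJa\ne0$. Define
$$\tau=\frac{ba}{\beta},\qquad Be^{-A\tau}a=\binom0\kappa,\qquad c=\frac{\det(a',Aa)}{\det(a,Aa)}.$$
Here $\kappa\neq0$ because $B$ is invertible. The denominator of $c$ is nonzero because $Ja\neq0$. The numerator is nonzero because the curve $a(s)$ is transverse to the flow in $W^s$. Changing the sign of $s$ if necessary, we take $c>0$.

For $\varepsilon=-\omega^2<0$, with $\omega>0$, put
$$\mu=-e^{-\pi\rho/\omega}.$$
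A passage has *index* $n\ge1$ if $|T-n\pi/\omega-\tau|\le t_1$, where $t_1$ is a small constant fixed below. For such a passage we write $E=\mu^nh$ and $\hat E=\mu^n\hat h$.

**Lemma 2.4.** *(a) If $\varepsilon\ge0$, no passage starts at $E=0$. If $\varepsilon<0$, every passage that starts at $E=0$ has an index.*

*(b) There are constants $h_0>h_1>0$ such that every passage of index $n$ has $|h|,|\hat h|\le h_0$ and*
$$q=g_nG_n(h,s,\hat s),\qquad \hat p=g_nG_n(\hat h,\hat s,s),\qquad \hat h=h+(\hat s-s)\,w_n(h,s,\hat s), \tag{5}$$
$$T=\frac{n\pi}\omega+\tau+O(|h|+|s|+|\hat s|+|\nu|+\omega^2).$$
*Conversely, each $(h,s,\hat s)$ with $|h|\le h_1$ determines exactly one passage of index $n$.*

*The number $g_n=\kappa\mu^n(1+O(\omega^2))$ depends only on $n$ and $\varepsilon$. The functions $G_n$ and $w_n$ are uniformly $C^2$-bounded in $(h,s,\hat s,\nu)$, for $|h|\le h_0$ and $|s|,|\hat s|\le\delta$. On this domain*
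$$|G_n-1|\le\tfrac14,\qquad c/2\le\partial_{\hat s}G_n\le2c.$$
*At $h=s=\hat s=\nu=0$ we have $G_n=1$ and $c_n:=\partial_{\hat s}G_n=c+O(\omega^2)$.*

*Proof.* By (2) and (4),
$$e^{\rho T}\Phi_1=\tilde\alpha\cosh(\sqrt\varepsilon\,T)-\tilde\beta\,\frac{\sinh(\sqrt\varepsilon\,T)}{\sqrt\varepsilon}+O(e^{-\rho T/2}), \tag{6}$$
where $\tilde\alpha$ is bounded and $\tilde\beta$ is close to $\beta$. For small $\varepsilon\ge0$ we have $\tanh(\sqrt\varepsilon\,T)/\sqrt\varepsilon\ge T_0/2$. So (6) cannot vanish if $T_0$ is large.

For $\varepsilon<0$, a zero of (6) has $|\sin\omega T|\le C\omega$. Hence $T=n\pi/\omega+t$, with $t$ bounded independently of $T_0$, and $n\geq1$ if $T_0$ is large.

The identity $e^{-An\pi/\omega}=\mu^nI$ is exact. Thus, for bounded $t$,
$$\mu^{-n}\Phi(n\pi/\omega+t;s,\hat s)=B(s)e^{-At}a(\hat s)+O(|\mu|^{n/2})$$
in $C^3$, uniformly in $n$. At $s=\hat s=\nu=0$, the first component is within $O(\omega^2)$ of $\beta e^{-\rho t}(\tau-t)$. This function has just one zero, which is simple. That proves (a), once $\delta$ and the parameters are small relative to $t_1$.

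The implicit function theorem now gives $t$ as a function of $(h,s,\hat s,\nu)$ for $|h|\le h_0$. Choose $t_1$ so that index $n$ implies $|h|,|\hat h|\le h_0$. Then choose $h_1$ so that $|h|\le h_1$ implies index $n$.

The second component of $\Phi$, normalized at the origin, defines $g_nG_n$. Reversal of the passage gives $\hat p$. Since $\hat h=h$ when $\hat s=s$, division by $\hat s-s$ defines $w_n$.

Finally, set $h=s=\nu=0$ and let $\omega\to0$. The limits $G(\hat s)$ and $t(\hat s)$ satisfy
$$a(\hat s)=\kappa G(\hat s)\,e^{At(\hat s)}B^{-1}(0,1)^T.$$
Differentiation gives $a'=G'a+t'Aa$, so $G'(0)=c$. The bounds on $G_n$ follow for small $h_0$ and $\delta$. ∎

## 3 Constructing multi-pulse orbits

Label the successive points of an orbit on $\Pi$ by $i=1,2,\dots$. Passages fit together when the values of $E_i$ agree and $p_i+q_i=\nu+s_i^2$. An orbit in $W^u$ has $E_1=p_1=0$. We write $x=s_1$.

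### 3.1 Two-pulse orbits

**Theorem 3.1.** *(a) For $\varepsilon\ge0$ there are no multi-pulses and no fronts.*

*(b) For $\varepsilon<0$, the symmetric two-pulses form one curve $\nu=V(x)$ for each $n\ge1$, and there are no others. On the $n$th curve,*
$$T=\frac{n\pi}{\omega}+\tau+O(|x|+\omega^2),\qquad V''=-2+O(g_n).$$
*Its only fold is at*
$$\nu=g_n(1+O(g_n))=(-1)^n\kappa\,e^{-n\pi\rho/\omega}\,(1+O(\omega^2)). \tag{7}$$

*(c) Let $n_*\in\{1,2\}$ be the first index with $g_n>0$. The supremum of the values of $\nu$ at which any multi-pulse exists, symmetric or not, is $\kappa\mu^{n_*}(1+O(\omega^2))$.*

*Proof.* Part (a) follows from Lemma 2.4(a).

For (b), the passage has some index $n$, and symmetry means $s_2=x$. Then (5) gives $h_2=0$ and $p_2=q_1$. The only remaining condition is $\nu+x^2=g_nG_n(0,x,x)$. The implicit function theorem gives $V'=-2x+O(g_n)$ and $V''=-2+O(g_n)$. So there is one fold, at $x=O(g_n)$.

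For (c), the lower bound follows from (b). Conversely, take a multi-pulse with $\nu>0$ whose first passage has index $n$. From $\nu+x^2=g_nG_n(0,x,s_2)$ we get $0<g_n\le g_{n_*}$. Moreover $\nu$, $x^2$, $p_2$ and $E_2$ are all $O(\mu)$.

If a second passage had $T\le\pi/(2\omega)$, then (6) would give $|E_2|\ge e^{-\rho T}\ge|\mu|^{1/2}$, which is impossible. So (4) gives $|q_2|\le C|\mu|^{1/4}$, and (1) gives $|s_2|\le C|\mu|^{1/8}$. Hence $\nu\le g_{n_*}(1+O(\omega^2))$. ∎

### 3.2 Localized patterns with any number of peaks

Fix $\varepsilon<0$ and $n$, and drop the subscript from $g_n$, $G_n$ and $w_n$. An orbit in $W^u$ whose passages all have index $n$ satisfies $h_1=0$ and
$$\nu+x^2=g\,G(0,x,s_2), \tag{8}$$
$$\nu+s_i^2=g\,[\,G(h_i,s_i,s_{i-1})+G(h_i,s_i,s_{i+1})\,], \tag{9}$$
$$h_{i+1}=h_i+(s_{i+1}-s_i)\,w(h_i,s_i,s_{i+1}). \tag{10}$$
Equation (9) applies at each interior pulse.

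A *pattern* is a symmetric $N$-pulse of this kind with $N\geq3$. Its *word* is the palindrome $\sigma=(\sigma_2,\dots,\sigma_{N-1})$ of signs of the interior $s_i$. Let $k$ be the number of sign changes in $\sigma$. A pattern whose interior peaks are all of one type has $k=0$.

Put $M=\lceil N/2\rceil$. It suffices to solve (8), together with (9) for $2\le i\le M$ and (10) for $1\le i<M$, under the closing condition $s_{M+1}=s_{N-M}$. Indeed, for odd $N$ this condition gives $p_M=q_M$, so the middle point lies in $S$. For even $N$ it makes the middle passage its own mirror image.

We first leave out (8). The main difficulty is that $h_i$ is not conserved and may drift along a long pattern. We control it by the total variation of the sequence $s_i$.

**Lemma 3.2.** *There is $c_0>0$ with the following property. Let $\nu<2g$, put $r=\sqrt{2g-\nu}$ and $\ell=(k+1)(|x|+r)$, and suppose that*
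$$\ell\le c_0,\qquad |g|\ell\le c_0r^2.$$
*Then (9), (10) and the closing condition have exactly one solution with $\sigma_is_i\ge0$, $|s_i|\le\delta$ and $|h_i|\le h_0$. It satisfies*
$$s_i=\sigma_ir\big(1+O(|g|\ell/r^2)\big),\qquad \sum_{i<M}|s_{i+1}-s_i|\le8\ell,\qquad |h_i|\le C\ell,$$
$$|\partial_x^j\partial_\nu^l s_2|\le Cr^{1-j-2l}\qquad(1\le j+l\le2). \tag{11}$$

*Proof.* Since $\ell\ge r$, we have $\theta:=|g|/r\le c_0$ and $|\nu|\le C\ell$.

*Existence.* Let $X$ be the compact convex set of $(s_2,\dots,s_M)$ with $r/2\le\sigma_is_i\le2r$ and $\sum_{i<M}|s_{i+1}-s_i|\le8\ell$. It contains the point $s_i=\sigma_ir$.

For $s\in X$, define $h_i$ by (10). Then $|h_i|\le C\ell\le h_1$. The right side $Q_i$ of (9) equals $2g+O(|g|\ell)$, so
$$s_i^*:=\sigma_i\sqrt{Q_i-\nu}=\sigma_ir\big(1+O(|g|\ell/r^2)\big).$$
The first step and the sign changes contribute at most $|x|+2r+4kr\le4\ell$ to the variation of $s^*$. Every other step satisfies
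$$|s^*_{i+1}-s^*_i|\le\frac{|Q_{i+1}-Q_i|}{r}\le C\theta\sum_{j=i-1}^{i+1}|s_{j+1}-s_j|.$$
The closing condition gives $|s_{M+1}-s_M|\le|s_M-s_{M-1}|$. The total variation of $s^*$ is therefore at most $4\ell+C\theta\ell\le8\ell$. So $s\mapsto s^*$ maps $X$ into itself, and Brouwer's theorem gives a solution.

*A linear estimate.* Let $\lambda\in\{2,4\}$ and $D\geq0$. Suppose that $|\xi_1|\le D$, $\eta_1=0$, $\xi_{M+1}=\xi_{N-M}$ and
$$|\xi_i|\le C\theta(|\xi_{i-1}|+|\xi_i|+|\xi_{i+1}|+|\eta_i|)+D\lambda^i\qquad(2\le i\le M),$$
$$|\eta_{i+1}|\le\tfrac32|\eta_i|+C(|\xi_i|+|\xi_{i+1}|)+D\lambda^i\qquad(1\le i<M).$$
In the norm $\|\xi\|=\max_{i\le M}\lambda^{-i}|\xi_i|$, these inequalities give
$$(\lambda-\tfrac32)\|\eta\|\le C\|\xi\|+D,\qquad \|\xi\|\le C\theta(\|\xi\|+\|\eta\|)+D.$$
For small $c_0$ it follows that $\|\xi\|+\|\eta\|\le CD$.

*Uniqueness.* Let $(\tilde s,\tilde h)$ be another solution with the same signs. Then $|s_i+\tilde s_i|\ge r/2$. Also, the right side of (10) has $h_i$-derivative $1+O(\delta)$. So the differences $\xi=\tilde s-s$ and $\eta=\tilde h-h$ satisfy the two inequalities with $D=0$, and they vanish.

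*Derivatives.* The same estimate shows that the linearized equations are invertible, so the solution is $C^2$ in $(x,\nu)$. Apply $\partial_x$ or $r\partial_\nu$ to the equations. The derivatives satisfy the inequalities with $\lambda=2$ and $D=C$, so they are $O(2^i)$.

A second differentiation, with the factor $r$ held fixed, adds terms quadratic in the first derivatives. After division of (9) by $2s_i$ these are $O(4^i/r)$. Taking $\lambda=4$ and $D=C/r$ completes the proof of (11). ∎

What happens next depends on the sign of $g$, that is, on the parity of $n$. Below, $c_*>0$ is a sufficiently small constant.

**Theorem 3.3.** *Let $g>0$. For every $N\ge3$ and every word $\sigma$, the patterns with $(k+1)\sqrt{g+x^2}\le c_*$ form a single curve $\nu=V_\sigma(x)$. On this curve*
$$V_\sigma'=-2x+O(g),\qquad V_\sigma''=-2+O(\sqrt g).$$
*If $2(k+1)\sqrt g\le c_*$, the curve has exactly one fold. It lies at $x=O(g)$ and*
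$$\nu_\sigma=g\big(1+\sigma_2c_n\sqrt g+O(g)\big). \tag{12}$$

*Proof.* By (8), any pattern has $\nu+x^2\in[g/2,3g/2]$. For all such $\nu$ we have $r^2-x^2\in[g/2,3g/2]$, so Lemma 3.2 applies.

Equation (8) becomes $\nu=Q(x,\nu)-x^2$, where $Q=gG(0,x,s_2(x,\nu))$. By (11),
$$|\partial_x^j\partial_\nu^lQ|\le Cgr^{1-j-2l}.$$
In particular $Q_\nu=O(g/r)=O(\sqrt g)$. The equation is thus a contraction on the stated interval of $\nu$, and it has a unique solution $V_\sigma(x)$.

From $(1-Q_\nu)V'=-2x+Q_x$ and $|x|\le r$ we obtain $V'=-2x+O(g)=O(r)$. Then
$$(1-Q_\nu)V''=-2+Q_{xx}+2Q_{x\nu}V'+Q_{\nu\nu}V'^2=-2+O(g/r).$$
Hence there is just one fold, at $x=O(g)$. There $s_2$, $s_3$ and $h_2$ are $O(\sqrt g)$. Subtracting (8) from (9) at $i=2$ gives $s_2=\sigma_2\sqrt g+O(g)$. Expansion of (8) now gives (12). ∎

At this fold the two outer peaks change type and the interior peaks do not. For $k=0$, the fold joins a pattern of like peaks to a hybrid whose outer peaks are of the other type.

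**Theorem 3.4.** *Let $g<0$ and $N\ge3$. There are no patterns for $\nu>2g+C|g|^{3/2}$. If*
$$(k+1)\sqrt{|\nu|}\le c_*,\qquad \nu\le2g-C(k+1)|g|^{3/2},$$
*then there is exactly one pattern for each word and each sign of $x$.*

*Proof.* Take a pattern with $\nu\ge3g$. The right sides of (8) and (9) are negative, so every $s_i$ is $O(|g|^{1/2})$. By (10), so is $h_2$. Equation (9) at $i=2$ then gives $\nu\le2g+C|g|^{3/2}$.

For the second claim, (8) reads $x^2=r^2+|g|(2-G)$. So we need only consider the two intervals on which $x^2-r^2\in[|g|/2,3|g|/2]$. On them $\ell\le2(k+1)\sqrt{|\nu|}$.

If $|\nu|\ge4|g|$, then $r^2\ge2|g|$. Otherwise $|g|\ell\le4(k+1)|g|^{3/2}\le c_0r^2$, provided $C$ is large. Lemma 3.2 applies in both cases. By (11), the map $x\mapsto\pm\sqrt{gG-\nu}$ is a contraction of the corresponding interval, with constant $O(|g|^{1/2})$. ∎

### 3.3 Conservative systems

Suppose now that there is a smooth $R$-invariant first integral $\mathcal E$ with $\mathcal E(0)=0$ and $d\mathcal E(\gamma(0))\neq0$. At $\gamma(0)$, its differential annihilates the flow, $\partial_{z_1}$ and $\partial_{z_3}$. We may therefore take $E=\mathcal E|_\Pi$ throughout Section 2.

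Every point of a homoclinic orbit then has $E=0$. By Lemma 2.4, each $N$-pulse has a *string* of indices $(n_1,\dots,n_{N-1})$. Put
$$\Gamma_i=g_{n_{i-1}}+g_{n_i}\quad(1\le i\le N),\qquad \nu_*=\min_i\Gamma_i,$$
where the missing term is omitted for $i=1$ and $i=N$.

**Theorem 3.5.** *Let $\varepsilon<0$, and take any $N\ge2$ and any string. For $\nu\le\nu_*-C|\mu|^{1/2}|\nu_*|$ there are exactly $2^N$ orbits with this string, one for each choice of the signs of the $s_i$. For $\nu\ge\nu_*+C|\mu|^{1/2}|\nu_*|$ there are none.*

*Proof.* The equations are $\nu+s_i^2=Q_i(s)$, where
$$Q_i=g_{n_{i-1}}G_{n_{i-1}}(0,s_i,s_{i-1})+g_{n_i}G_{n_i}(0,s_i,s_{i+1}).$$
Choose $C_1$ with $|Q_i|,|\Gamma_i|\le C_1|\mu|$, and put $m=(|\nu|+C_1|\mu|)^{1/2}$. All solutions lie in the cube $|s_i|\le m$.

The two terms of $\Gamma_i$ are either equal or differ in size by a factor $O(\mu)$, so they cannot cancel. On the cube, therefore, $Q_i=\Gamma_i+O(m|\Gamma_i|)$, with Lipschitz constant $O(|\Gamma_i|)$.

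A solution with $\nu\ge\nu_*$ has $m=O(|\mu|^{1/2})$. The equation with $\Gamma_i=\nu_*$ then proves the non-existence claim.

For existence, consider three cases.

- If $|\nu|\ge2C_1|\mu|$, then $\nu<0$ and $\Gamma_i-\nu\ge|\Gamma_i|$.
- If not, and $|\Gamma_i|\ge2|\nu_*|$, then $\Gamma_i>0$ and $\Gamma_i-\nu\ge\Gamma_i/2$.
- Otherwise $\Gamma_i-\nu\ge\frac12C|\mu|^{1/2}|\Gamma_i|$ and $m\le(3C_1|\mu|)^{1/2}$.

For large $C$, each case gives $Q_i-\nu\ge m|\Gamma_i|$ on the cube. For any choice of signs, $s_i\mapsto\pm\sqrt{Q_i-\nu}$ therefore maps the cube into itself. Its Lipschitz constant in the maximum norm is $O(|\mu|^{1/4})$, so it has exactly one fixed point. ∎

The first integral is needed here. Without it, the limiting value of $w_n(0,0,0)$ is
$$\chi=b'e^{-A\tau}a-be^{-A\tau}a'.$$
If $\chi\ne0$, then (5) forces $s_1=s_2$ for every two-pulse. In that case Theorem 3.1(b) lists all two-pulses.

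## 4 Asymptotics of the folds

In Sections 4.1 and 4.2 we fix an index with $g>0$.

### 4.1 Ordering and scaling laws

Extend each word by the symbol $\sigma_N=0$, so that the two-pulse has the word $(0)$.

**Theorem 4.1.** *Let $\sigma\neq\tilde\sigma$ be words, possibly of different lengths, each with at most $k$ sign changes, where $2(k+1)\sqrt g\le c_*$. Let $j$ be the first position at which they differ. Then*
$$\nu_{\tilde\sigma}-\nu_\sigma=2g\,(\tilde\sigma_j-\sigma_j)\,\sigma_2\cdots\sigma_{j-1}\Big[\tfrac12c_n\sqrt g\,\big(1+O((k+1)\sqrt g)\big)\Big]^{j-1}, \tag{13}$$
*and the quantity in square brackets is positive.*

The sign in (13) is the kneading order for itineraries of a unimodal map [16]. In particular, no two of these folds coincide.

*Proof.* Compare the two orbits at the same $x$. Put $\xi_i=\tilde s_i-s_i$, $\eta_i=\tilde h_i-h_i$ and $\Delta=V_{\tilde\sigma}(x)-V_\sigma(x)$, so that $\xi_1=\eta_1=0$. Subtracting (8) from (9) shows that every interior pulse has
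$$s_i^2\ge x^2+g/4. \tag{14}$$
The last pulse has $s_N=x$. Hence $\xi_j$ has the sign of $\tilde\sigma_j-\sigma_j$.

Let $\bar c_i\in[c/2,2c]$ denote mean values of $\partial_{\hat s}G$. Taking differences in (8)–(10) gives
$$\Delta=g\,\bar c_1(1+O(g))\,\xi_2, \tag{15}$$
$$g\,\bar c_i\,\xi_{i+1}=(s_i+\tilde s_i)\xi_i+O(\Delta)+O(g)(|\xi_{i-1}|+|\xi_i|+|\eta_i|)\qquad(2\le i<j),$$
$$|\eta_{i+1}|\le\tfrac32|\eta_i|+C_2(|\xi_i|+|\xi_{i+1}|+|\Delta|)\qquad(1\le i<j).$$

We claim that $|\xi_{i-1}|\le|\xi_i|/4$ and $|\eta_i|\le4C_2|\xi_i|$ for $2\le i\le j$. This is clear for $i=2$. If it holds up to some $i<j$, then $\Delta=O(g\xi_i)$, and so
$$\xi_{i+1}=\frac{s_i+\tilde s_i+O(g)}{g\,\bar c_i}\;\xi_i. \tag{16}$$
By (14), $\sigma_i(s_i+\tilde s_i)\ge\sqrt g$. The factor in (16) therefore has the sign $\sigma_i$ and modulus at least $1/(C\sqrt g)\geq4$. Also
$$|\eta_{i+1}|\le C_2\big(\tfrac74+1+O(g)\big)|\xi_{i+1}|.$$
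This proves the claim.

Now take $x=O(g)$. By Lemma 3.2, up to relative errors $O((k+1)\sqrt g)$,
$$\bar c_i=c_n,\qquad s_i+\tilde s_i=2\sigma_i\sqrt g,\qquad \xi_j=(\tilde\sigma_j-\sigma_j)\sqrt g.$$
Equations (15) and (16) show that $\Delta$ has the form of the right side of (13). Finally, $\nu_{\tilde\sigma}-\nu_\sigma$ is a difference of two maxima. It lies between the values of $\Delta$ at the two maximizers, both of which are $O(g)$. ∎

Suppose that all interior signs equal $\varsigma=\pm1$, and write $V_N$ and $\nu_N$ for the $N$-peak curve and its fold. Then (13) becomes
$$\nu_{N+1}-\nu_N=2g\Big[\tfrac12\varsigma\,c_n\sqrt g\,(1+O(\sqrt g))\Big]^{N-1},\qquad N\ge2. \tag{17}$$
The folds advance monotonically for one type of interior peak, and alternate about their limit for the other.

### 4.2 The edge of the pinning region

**Theorem 4.2.** *Fix $\varsigma=\pm1$. On the interval $\sqrt{g+x^2}\le c_*$, the functions $V_N$ converge in $C^1$ to a strictly concave function $V_\infty$. Its maximum is*
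$$\nu_\infty=g\big(1+\varsigma c_n\sqrt g+O(g)\big),\qquad\text{with}\quad |\nu_N-\nu_\infty|\le g\,(C\sqrt g)^{N-1}.$$

*At $\nu=V_\infty(x)$, the orbit in $W^u$ with $s_1=x$ is a front. It tends to a symmetric periodic orbit of saddle type with period*
$$\frac{n\pi}\omega+\tau+O(|x|+\omega^2).$$
*For $x$ in this interval, there is no other front whose passages all have index $n$ and whose later pulses all have sign $\varsigma$.*

*Proof.* Compare the patterns with $N$ and $N+1$ peaks, so that $j=N$. By (15) and (16), $\Delta$ decays geometrically in $N$, and so do $\xi_i$ and $\eta_i$ for each fixed $i$. Hence $V_N$, $s_i$ and $h_i$ converge. The uniform bounds $-3\le V_N''\le-1$ give $C^1$ convergence and strict concavity. The formulae for $\nu_\infty$ follow from (12) and (17).

The limit solves (8)–(10) for all $i$, and $\sum_i|s_{i+1}-s_i|\le8\ell$. Therefore $(s_i,h_i)$ converges to a constant solution $(s_\infty,h_\infty)$ of (9) and (10). This solution has $p=q$, so it is a symmetric periodic orbit. Lemma 2.4 gives its period.

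Linearize (9) and (10) about this solution and put $\xi_i=\Lambda^i$, $\eta_i=w\Lambda^i$. This gives
$$\Lambda+\Lambda^{-1}=\frac{2s_\infty+O(g)}{g\,\partial_{\hat s}G}.$$
By (14) the right side is large, so the multipliers $\Lambda^{\pm1}$ are real and off the unit circle.

Two fronts with the same $x$ and the same signs satisfy (16) for all $i\geq2$. Since $\xi_i$ is bounded, this forces $\xi_2=0$. Then $\Delta=0$ by (15), so the fronts coincide. ∎

The fold curve $\nu=\nu_\infty(\varepsilon)$ is thus an edge of a pinning region, and it ends at the codimension-two point. Along it, the periodic orbit converges to the homoclinic loop $\gamma\cup\{0\}$. By Theorem 3.1(a), no front near that loop continues into $\varepsilon\ge0$. This answers, locally, the question of why the periodic orbit becomes homoclinic.

The results also describe how the snake is cut. Consider the parameter lines $\nu=\varepsilon+d$ for small $d$.

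- If $d>0$, the line crosses the fold curve $\nu=\nu_N(\varepsilon)$ for every $N$.
- If $d\le0$, it crosses none of them. The two solutions of $V_N(x)=\nu$ then remain distinct for all small $\varepsilon<0$, and their peaks separate like $n\pi/\omega$.

All these turns therefore open at the same value, $d=0$.

### 4.3 Comparison with earlier predictions

The arXiv text of [19] predicts a half-time of flight $(n+\frac14)\pi/\omega$. It places the two-pulse folds at values proportional to $\exp[-2\pi\rho(n+\frac14)/\omega]$, all on one side of $\nu=0$.

Theorem 3.1 confirms the growth like $1/\omega$ and the exponential smallness. However, $\omega T/\pi$ tends to an integer, the exponent is $n\pi\rho/\omega$, and successive folds lie on opposite sides.

The discrepancy has two sources. First, the linear blocks in [19] are $\pm\rho I+J$, whereas the reversing symmetry used there requires $\pm(\rho I+J)$. Second, the resulting condition $\tanh^2(\sqrt\varepsilon\,t)=1$ has no real root for $\varepsilon<0$. The quarter phase arises when it is replaced by $\tan\omega t=1$.

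For their two models, the authors of [19] fit slopes of $2.89$ and $6.89$ to $-\log\nu$ against $\rho/\omega$. These are nearer to the values $\pi$ and $2\pi$ allowed by (7) than to $\pi/2$ and $5\pi/2$. The fits were made far from $\omega=0$, so this agreement is only suggestive.

## 5 Discussion

We have given a rigorous unfolding of the non-transverse Belyakov–Devaney point that covers patterns with any number of peaks. The quantity $\kappa(-e^{-\pi\rho/\omega})^n$ controls the picture. When it is positive, the outer peaks fold first and produce the edge of a pinning region. When it is negative, the interior peaks set the threshold, at twice that value.

The analysis is local. The number of pulses is constant along each of our branches, so the opposite edge of a snake, where new peaks appear, lies outside the neighbourhood studied. We have not proved that these branches connect to a Turing bifurcation. Nor have we verified H3 and H4 for the models of [19], or studied temporal stability.

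Without a first integral, our results on longer orbits concern symmetric patterns of a single index, subject to the stated bound on $k$. That bound is exponentially large in $1/\omega$ near the fold, and it places no restriction on patterns with like interior peaks. General strings are subject to further restrictions, as already noted in [8].

We have also left unresolved the thin window about $\nu=2g$ in Theorem 3.4. Equation (9) there resembles the Hénon recurrence, so one may expect cascades of tangencies like those discussed in [7].
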